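\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{^{\wedge}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Non parametric translation models with dependent signal:\\ the price of not knowing the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded stationary signal is observed with additive i.i.d.\ noise of unknown distribution. Dependence is known to make this model identifiable, but for general signals only logarithmic rates were available. We prove that, in any dimension and for ordinary smooth noise, the laws of the signal and of the noise can be estimated at a polynomial rate. This holds under a quantitative form of the identifiability condition, which almost every signal satisfies, and it is false under the identifiability condition alone. We then consider signals with a smooth density that is positive on an unknown interval, such as hidden Markov chains with a continuous state space. Under an explicit open and dense condition, not knowing the noise costs nothing in rate. One estimator, adaptive to the smoothness $s$ of the signal and to the order $\gamma$ of the noise, has squared risk $n^{-2s/(2s+2\gamma+1)}$ for the stationary density and $n^{-2s/(2s+4\gamma+2)}$ for the transition density. These are the minimax rates when the noise is known.
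\end{abstract}

{\bf Short title:} The price of not knowing the noise

\section{Introduction}

Deconvolution methods recover the distribution of a signal from noisy measurements. Their classical theory takes the law of the noise as given. The rates are then polynomial when the noise is ordinary smooth, meaning that its characteristic function decays like a power, see \citet{CH} and \citet{Fan}. This law is rarely known in practice. Polynomial rates have been obtained without it when something else takes its place, for instance a sample of pure noise \citep{Joh} or repeated measurements of the same value \citep{LV,DHM,CK}.

Consider the translation model
\begin{equation}\label{model}
Y_i=X_i+\epsilon_i,\qquad i=1,\dots,n+1,
\end{equation}
where $(X_i)$ is a stationary sequence in $\R^d$ and the $\epsilon_i$ are i.i.d.\ with unknown law $F$, independent of $(X_i)$. \citet{GR} discovered that serial dependence can replace the knowledge of $F$. If the real signal takes finitely many values and the matrix $Q$ giving the law of $(X_1,X_2)$ is invertible, then the law of $(Y_1,Y_2)$ determines these values, $Q$ and $F$, up to translation. They also obtained $\sqrt n$-consistent estimators of the finite dimensional parameters. \citet{GLL20} extended identifiability to light-tailed signals with a general state space. With $\Phi$ the characteristic function of $(X_1,X_2)$, their condition is that
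\begin{equation}\label{H1}
\text{there is no $z\in\C^d$ for which $\Phi(z,\cdot)$ and $\Phi(\cdot,z)$ both vanish identically.}
\end{equation}
They left rates of convergence as an open problem. Rates were then studied, for independent copies of a signal with two dependent blocks, by \citet{GLL22} (see also the erratum cited with that paper) and \citet{CGL23,CGL24}. These works use a fixed neighbourhood of the zero frequency and analytic continuation. Their rates for the law of the signal are logarithmic, however mild the noise is. In the setting of repeated measurements, \citet{CGL24} suggest that a data-driven frequency window should do better for ordinary smooth noise, and report that they could not prove it. By contrast, when $F$ is known and ordinary smooth, the transition density of a hidden chain is estimated at a polynomial rate \citep{Cle,La1,La2}. As far as we know, it has remained unclear whether this exponential gap is the true price of not knowing $F$.

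We show that it is not. Our main result concerns real signals whose pair density has Sobolev smoothness $s$ and whose marginal density is positive at the ends of an unknown interval. This covers smooth Markov chains on an interval under the usual Doeblin condition. We assume \eqref{H1}, and that the signal behaves differently at the two endpoints. Both conditions hold when the transition kernel is injective on measures, which is the analogue of $\det Q\ne0$. A multiscale version of the contrast of \citet{GR} then satisfies the bias-variance bound of deconvolution with known noise, for every $F$ (Theorem \ref{oracle}). For ordinary smooth noise it attains the known-noise minimax rates, adaptively and without logarithmic loss (Theorems \ref{adaptive} and \ref{lower}). The noise need not be symmetric, need not have a density or moments, and its characteristic function may have zeros.

For general bounded signals in $\R^d$, we prove that a polynomial lower bound in \eqref{H1} makes the inverse problem H\"older stable (Theorem \ref{stab}). This gives polynomial rates for the signal and for the noise (Theorem \ref{poly}), with an exponent that we do not claim to be optimal. The lower bound holds for almost every signal (Proposition \ref{generic}). Some condition of this kind is needed: under \eqref{H1} alone there is no polynomial rate, even on a compact class of smooth signals (Theorem \ref{nopoly}).

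Section \ref{sec:stab} states and proves the general stability theorem. Section \ref{sec:poly} deals with polynomial rates and Section \ref{sec:sharp} with minimax rates. The remaining proofs are in the Appendices. Our estimators are defined by non convex constraints, and we do not address their computation.

We write $\jb z=(1+|z|^2)^{1/2}$ and $f\ft(z)=\int e^{iz\cdot x}f(x)\,dx$. The characteristic function of a law $F$ is $\phi_F$. The letters $c,C$ denote positive constants that may change from line to line.

\section{General stability result}\label{sec:stab}

For $\gamma\ge0$ and $B\ge1$, let $\cN(\gamma,B)$ be the set of laws $F$ on $\R^d$ such that $|\phi_F(t)|\ge1/2$ for $|t|\le1/B$ and
\begin{equation}\label{noise}
\int_t^{t+1}\big(\jb v^{\gamma}|\phi_F(v\omega)|\big)^{-1/B}dv\le B\qquad\text{for all $t\in\R$ and all unit vectors $\omega\in\R^d$.}
\end{equation}
These sets increase with $\gamma$ and $B$. Any law with $|\phi_F(t)|\ge c\jb t^{-\gamma}$ belongs to $\cN(\gamma,B)$ for some $B$. Zeros are allowed: the uniform law on an interval qualifies with $\gamma=1$.

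In this section the neighbours of $Y_1$ serve only as an auxiliary variable independent of $\epsilon_1$. So let $X$ be a centred random vector with $|X|\le R$, and let $V$ be a random element of the unit ball of a separable complex Hilbert space $\HH$. For $z\in\C^d$, set
\[
G(z)=\E\big[e^{iz\cdot X}(1,V)\big]\in\C\oplus\HH,\qquad H(z)=\log\operatorname{ess\,sup}|e^{iz\cdot X}|.
\]
If $\epsilon\sim F$ is independent of $(X,V)$, the law of $(X+\epsilon,V)$ gives the product $\phi_FG$ on $\R^d$. We always have $\|G\|\le\sqrt2e^H$. Our condition is a converse up to a power:
\begin{equation}\label{coprime}
\|G(\zeta\omega)\|\ge R^{-1}\jb\zeta^{-\alpha}e^{H(\zeta\omega)}\qquad\text{for all $\zeta\in\C$ and all unit vectors $\omega\in\R^d$.}
\end{equation}

\begin{thm}\label{stab}
Let $(X,V)$ and $(\tilde X,\tilde V)$ be as above and satisfy \eqref{coprime}. Let $F\in\cN(\gamma,B)$ and let $\tilde F$ be any law on $\R^d$. Put
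\[
\delta(\omega)=\int_\R\big\|(\phi_FG-\phi_{\tilde F}\tilde G)(v\omega)\big\|\frac{dv}{\pi(1+v^2)}.
\]
For every $0<\beta<2/(\gamma+3\alpha+5)$ there is $C=C(\alpha,\beta,\gamma,B,R)$ such that, for all $t\in\R$ and all unit vectors $\omega$,
\[
\|G(t\omega)-\tilde G(t\omega)\|\le C\jb t^2\,\delta(\omega)^\beta .
\]
\end{thm}

\begin{rem}
The bound grows only polynomially with the frequency $t$, which is what leads to polynomial rates. The theorem also applies to the two-block model of \citet{GLL22}, with $X$ one block of the signal and $V$ a function of the other block of the observation.
\end{rem}

\begin{rem}
Conditions of the form \eqref{coprime} go back to \citet{Hor}. They are used, under the name of strong coprimeness, to invert systems of known convolution operators \citep{BP}. Removing a common factor by a cross product is a standard device in blind channel identification \citep{XLTK}. Steps 2 and 3 below are a quantitative substitute for the use of Hadamard's theorem in \citet{GR}.
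\end{rem}

\noindent\textit{Proof of Theorem \ref{stab}.}
Fix $\omega$ and view all functions as functions of $\zeta\in\C$. Let $\delta>0$ be any upper bound for $\delta(\omega)$. We may assume that $\delta$ is smaller than a constant. If $[a,b]$ is the convex hull of the support of $\omega\cdot X$, then $e^{H}=|e^{i\zeta a}|$ for $\Im\zeta\ge0$ and $e^H=|e^{i\zeta b}|$ for $\Im\zeta\le0$.

\emph{Step 1: $G$ and $\tilde G$ are almost parallel.} Let $W=G\otimes\tilde G-\tilde G\otimes G$ and $D=\phi_FG-\phi_{\tilde F}\tilde G$. On the real line, $\phi_FW=D\otimes\tilde G-\tilde G\otimes D$. Hence
\[
\log\|W(v)\|\le\log(C\|D(v)\|)+\gamma\log\jb v+\log^+\frac1{\jb v^\gamma|\phi_F(v\omega)|}.
\]
The function $e^{-i\zeta(a+\tilde a)}W(\zeta)$ is entire and bounded on the upper half-plane. The logarithm of its norm is therefore at most the Poisson integral of $\log\|W\|$. For $\Im\zeta\ge1$, the Poisson kernel $P_\zeta$ satisfies
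\[
P_\zeta\le C\jb\zeta^2P_i,\qquad\int\log\jb v\,P_\zeta(v)\,dv=\log|\zeta+i|,\qquad\sum_{j\in\mathbb Z}\sup_{[j,j+1]}P_\zeta\le C.
\]
Use Jensen's inequality for the first term and \eqref{noise} for the third. This gives
\begin{equation}\label{wedge}
\|W(\zeta)\|\le C\delta\jb\zeta^{\gamma+2}e^{H(\zeta)+\tilde H(\zeta)}
\end{equation}
for $\Im\zeta\ge1$, and likewise for $\Im\zeta\le-1$. In the strip $|\Im\zeta|\le1$, both $H$ and $\tilde H$ are bounded. The three lines theorem applied to $W(\zeta)/(\zeta+2i)^{\gamma+2}$ extends \eqref{wedge} to all of $\C$.

\emph{Step 2: their ratio is almost holomorphic.} Set $L=\delta^{-1/(\gamma+3\alpha+5)}$ and work on the disc $|\zeta|\le L$. Write $\tilde G=\rho G+N$, where $\rho=(\tilde G,G)/\|G\|^2$ and $N\perp G$. Since $\|W\|=\sqrt2\|G\|\|N\|$, \eqref{coprime} and \eqref{wedge} give
\[
\|N\|\le C\delta L^{\gamma+2+2\alpha}\|\tilde G\|=CL^{-\alpha-3}\|\tilde G\|.
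\]
Thus $\|\tilde G\|/2\le|\rho|\|G\|\le\|\tilde G\|$, and $\rho$ has a smooth logarithm on the disc. Differentiation gives $\bar\partial\rho=(N,G')/\|G\|^2$. As $\|G'\|\le Ce^H\le CL^\alpha\|G\|$, we get $|\bar\partial\log\rho|\le CL^{-3}$. The Cauchy transform of $\bar\partial\log\rho$ over the disc is then bounded by $CL^{-2}$. Subtracting it from $\log\rho$ yields a function $f=\sum_jf_j\zeta^j$, holomorphic in the disc and continuous up to its boundary, with
\begin{equation}\label{ratio}
\|\tilde G-e^fG\|\le CL^{-2}\|\tilde G\|,\qquad|\Re f-(\tilde H-H)|\le C\log L .
\end{equation}

\emph{Step 3: the ratio is almost one.} We have $\tilde H-H=c_1\Im\zeta+c_2|\Im\zeta|$ for some real $c_1,c_2$. The mean value property of $\Re f$ on the circle $|\zeta|=L$ gives $|c_2|L\le C\log L$. Hence $|\Re(f+ic_1\zeta)|\le C\log L$ on the disc, and $|f_j|\le CL^{-j}\log L$ for $j\ge2$. Since $X$ and $\tilde X$ are centred, the first coordinates of $G$ and $\tilde G$ have value $1$ and derivative $0$ at the origin. Cauchy's estimates on the unit disc and \eqref{ratio} give $|e^{f_0}-1|+|f_1|\le CL^{-2}$.

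If $t$ is real and $\jb t^2L^{-2}\log L\le1$, it follows that $|e^{f(t)}-1|\le C\jb t^2L^{-2}\log L$. By \eqref{ratio}, the same bound holds for $\|\tilde G(t)-G(t)\|$. For the other real $t$ this last bound is trivial. $\Box$

\section{Estimation of the signal and of the noise}\label{sec:poly}

\subsection{Assumptions on the model}

From now on the observations follow \eqref{model}, and we assume the following.
\begin{description}
\item[(A1)] $(X_i)$ is stationary, and its $\beta$-mixing coefficient at lag $j$ is at most $Re^{-j/R}$, where $R\ge1$.
\end{description}
Let $\mu$ be the law of $(X_1,X_2)$ and $\Phi_\mu$ its characteristic function. The law of $(Y_1,Y_2)$ is $P_{\mu,F}=\mu*(F\otimes F)$. In this section we fix the translation by $\E X_1=0$.

Let $w$ be the equal mixture of the Dirac mass at $0$ and of the law of $v\omega$, where $v$ is standard Cauchy and $\omega$ is independent and uniform on the unit sphere. We write $\|\cdot\|_w$ for the norm of $L^2(w)$ or of $L^2(w\otimes w)$. The distance $d_w(P,\tilde P)=\|\phi_P-\phi_{\tilde P}\|_w$ metrizes weak convergence and dominates a negative Sobolev norm. Our quantitative form of \eqref{H1} involves an integer $k\ge1$.
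\begin{description}
\item[(A2)] $|X_1|\le k$ and, for all $z=\zeta\omega$ with $\zeta\in\C$ and $\omega$ a unit vector of $\R^d$,
\[
\|\Phi_\mu(z,\cdot)\|_w+\|\Phi_\mu(\cdot,z)\|_w\ge k^{-1}\jb z^{-k}\operatorname{ess\,sup}|e^{iz\cdot X_1}|.
\]
\end{description}
This inequality is not affected by a translation of the signal. It holds for a signal with values $m_1,\dots,m_l$ and $\det Q\ne0$. Indeed, the functions $e^{iu\cdot m_j}$ are linearly independent in $L^2(w)$, so the left side is at least $c\max_j|e^{iz\cdot m_j}|$. More generally, (A2) is a Diophantine type condition that holds for almost every signal, in the spirit of \citet{HSY}.

\begin{prop}\label{generic}
Let $r\ge1$ be an integer, $b(x)=(1-|x|^2)_+^r$, and let $\nu_j$ have density
\[
b(x)b(y)(1+x\cdot y)(|x|^{2j}+|y|^{2j}),\qquad j=1,\dots,2d+1.
\]
Let $\mu_0$ be any law with equal marginals supported in the unit ball. For Lebesgue almost every $\xi\in(0,1)^{2d+1}$, the probability proportional to $\mu_0+\sum_j\xi_j\nu_j$ satisfies (A2) for some $k$.
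\end{prop}

\subsection{Definition of the estimator}

Let $\cM_k$ be the set of pairs $(\mu,F)$ such that $\mu$ has equal centred marginals and satisfies (A2), and $F\in\cN(k,k)$. These sets increase with $k$. Let $P_n$ be the empirical law of the $n$ pairs $(Y_i,Y_{i+1})$. Take the smallest $k$ for which some $(\mu,F)\in\cM_k$ satisfies
\[
d_w(P_n,P_{\mu,F})\le n^{-1/4},
\]
and let $(\widehat\mu,\widehat F)$ be such a pair. If there is none, choose the estimator arbitrarily. No constant of the model has to be known. Here and in Section \ref{sec:sharp}, the error bounds hold for every possible choice, on an event that depends only on the data.

\subsection{Asymptotic results}

Let $W_1$ denote the Wasserstein distance of order one.

\begin{thm}\label{poly}
For every $k$ there are $c=c(k,d)>0$ and $C=C(k,d,R)$ with the following property. If (A1) holds and $(\mu,F)\in\cM_k$, then with probability at least $1-Cn^{-1/2}$,
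\[
W_1(\widehat\mu,\mu)+d_w(\widehat F,F)\le Cn^{-c}.
\]
\end{thm}

Assumption (A2) cannot be replaced by \eqref{H1}, even with smoothness and compactness added.

\begin{thm}\label{nopoly}
Let $d=1$ and $s>1$. There are constants $R,B$, an interval $I$ and a family $\mathcal S$ of centred $I$-valued signals satisfying (A1) and \eqref{H1}, whose pair densities are bounded away from zero and form a compact subset of $H^s(I^2)$, such that for every $c>0$,
\[
n^c\inf_{\widehat\mu}\ \sup_{\mathcal S}\ \sup_{F\in\cN(1,B)}\E\,W_1(\widehat\mu,\mu)\longrightarrow\infty .
\]
\end{thm}

Proposition \ref{generic} and both theorems are proved in Appendix \ref{appA}.

\section{Minimax estimation when the state space is an interval}\label{sec:sharp}

In this section $d=1$ and
\[
Y_i=mS_i+\epsilon_i,\qquad S_i\in[0,1].
\]
The translation is now fixed by putting the left end of the state space at $0$. Its length $m>0$ is unknown. The pair $(S_1,S_2)$ has a density $q$ on $[0,1]^2$, with both marginals equal to $p$. Hidden Markov chains are the main example, but the upper bounds do not use the Markov property.

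The Sobolev space $H^s$ of an interval or a square consists of the restrictions of functions in $H^s$ of the whole space, with the quotient norm. Its elements need not vanish at the boundary. They are extended by zero in Fourier transforms and convolutions. For $s>1$, let
\[
\Theta_s=\big\{\theta=(m,q):\ R^{-1}\le m\le R,\ \ \|q\|_{H^s}\le R,\ \ p(0)\wedge p(1)\ge R^{-1}\big\}.
\]
These sets decrease with $s$. They are compact in $\R\times H^1$, whose topology we always use. Put $Q(x)=(q(x,\cdot),q(\cdot,x))\in L^2([0,1];\C^2)$. We assume the following of the true parameter only.
\begin{description}
\item[(A3)] (i) $Q\ft(z)\ne0$ for all $z\in\C$. (ii) $Q(0)$ and $Q(1)$ are linearly independent.
\end{description}
Part (i) is exactly \eqref{H1}. Part (ii) says that the conditional law of the next state, or that of the previous state, is not the same at the two endpoints. The signals built for Theorem \ref{nopoly} show that (ii) cannot be dropped. Both parts hold if no nonzero complex measure $\eta$ on $[0,1]$ has $\int q(x,\cdot)\eta(dx)=0$. An example is reflected Brownian motion sampled at a fixed step.

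\begin{rem}\label{open}
Assumption (A3) is open. By (ii) and \eqref{parts}--\eqref{RL} below, $Q\ft$ has no zero outside a fixed disc, uniformly near $q$. Inside that disc, continuity applies.

It is also dense among positive densities. Replace $q$ by $q+\eta\,a\otimes a$, where $a(x)=e^{cx}-\int_0^1e^{cy}dy$ and $c>0$. This leaves $p$ unchanged, and (i) can only fail at the countably many zeros of $p\ft$. For all but countably many $c$, none of these is a zero of $a\ft$. Since also $a(0)<0<a(1)$, (A3) holds for all but countably many $\eta$.
\end{rem}

Let $\Phi_\theta(t_1,t_2)=q\ft(mt_1,mt_2)$ and $\phi_\theta(t)=p\ft(mt)$. Let $\Psi_n$ be the characteristic function of $P_n$, and define
\[
\Gamma_n(\theta;t_1,t_2)=\jb{t_1}\jb{t_2}\Big[\Psi_n(t_1,t_2)\phi_\theta(t_1)\phi_\theta(t_2)-\Phi_\theta(t_1,t_2)\Psi_n(t_1,0)\Psi_n(0,t_2)\Big].
\]
The bracket is the one used by \citet{GR}, who integrate its squared modulus over one fixed window. We weight it and use all scales at once. Let $\mathcal T_n$ be the set of powers of two in $[\log^2n,\sqrt n]$, and let
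\[
M_n(\theta)=\max\ \frac1{T_1T_2}\int_{-T_1}^{T_1}\int_{-T_2}^{T_2}|\Gamma_n(\theta;t_1,t_2)|^2\,dt_2\,dt_1 ,
\]
where the maximum is over $(T_1,T_2)\in\{(T,1),(1,T),(T,T)\}$ and $T\in\mathcal T_n$.

Fix $1<s_0<s_1$ and $\lambda>0$. Let $\widehat s$ be the largest $s\in[s_0,s_1]$ for which some $\theta\in\Theta_s$ has $M_n(\theta)\le\lambda/n$. The largest value exists by weak compactness of Sobolev balls. Let $\widehat\theta=(\widehat m,\widehat q)$ be such a parameter in $\Theta_{\widehat s}$, and let $\widehat p$ be the marginal of $\widehat q$. If no $s$ qualifies, take any point of $\Theta_{s_0}$. Choosing the simplest parameter compatible with the data is a classical idea, see \citet{Don}. The estimator uses no information about $F$, and does not impose (A3).

\subsection{Oracle inequality}

For $T\ge1$, call a measurable set $E\subset[-T,T]$ \emph{thick} if it has measure at least $1/2$ in every unit interval contained in $[-T,T]$. Let $\kappa_F(T)$ be the largest $\kappa$ such that $\{|t|\le T:|\phi_F(t)|\ge\kappa\}$ is thick. In particular, $\kappa_F(T)\ge\inf_{|t|\le T}|\phi_F(t)|$.

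\begin{thm}\label{oracle}
Assume (A1), and let $\lambda\ge\lambda_0$, where $\lambda_0$ depends only on $R$ and $s_0$. Let $s\in[s_0,s_1]$ and $0<\nu\le1/R$. Let $\cK$ be a compact subset of $\Theta_s$ whose elements satisfy (A3). There are $C$ and $n_0$ such that the following holds for all $n\ge n_0$, all true parameters $(m,q)\in\cK$, all laws $F$ with $|\phi_F|\ge1/2$ on $[-\nu,\nu]$, and all $1\le T\le\sqrt n/2$:
\[
\E\|\widehat p-p\|_2^2\le C\left(T^{-2s}+\frac{T\vee\log^2n}{n\,\kappa_F(T)^2}\right),\qquad
\E\|\widehat q-q\|_2^2\le C\left(T^{-2s}+\frac{(T\vee\log^2n)^2}{n\,\kappa_F(T)^4}\right).
\]
\end{thm}

Every law $F$ satisfies the assumption for some $\nu$. The right sides are the usual bias and variance terms of deconvolution with known noise and cutoff $T$, and the estimator achieves the best $T$. The proof is in Appendix \ref{appC}. It rests on a Lipschitz stability estimate proved in Appendix \ref{appB}.

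\subsection{Adaptive estimation}

\begin{thm}\label{adaptive}
Under the assumptions of Theorem \ref{oracle}, for every $\gamma\ge0$ and $B\ge1$, uniformly over $(m,q)\in\cK$ and $F\in\cN(\gamma,B)$,
\[
\E\|\widehat p-p\|_2^2\le Cn^{-\frac{2s}{2s+2\gamma+1}},\qquad
\E\|\widehat q-q\|_2^2\le Cn^{-\frac{2s}{2s+4\gamma+2}},\qquad
\E|\widehat m-m|^2\le Cn^{-\frac{2s+1}{2s+2\gamma+1}}.
\]
If $p\ge1/R$, then $\widehat q(x,y)/(\widehat p(x)\vee R^{-1})$ estimates the transition density $q(x,y)/p(x)$ at the second of these rates.
\end{thm}

\noindent\textit{Proof of Theorem \ref{adaptive}.}
Markov's inequality and \eqref{noise} give $\kappa_F(T)\ge cT^{-\gamma}$. Apply Theorem \ref{oracle} with $\nu=1/(B\vee R)$, first with $T=n^{1/(2s+2\gamma+1)}$ and then with $T=n^{1/(2s+4\gamma+2)}$. With the first choice, \eqref{onevent} below shows that $|\widehat m-m|\le CT^{-s-1/2}$ outside an event of probability $C/n$. The last claim holds because $q$ is bounded. $\Box$

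\medskip
The rates for the densities cannot be improved, even if $m$ and $F$ are known and the signal is known to be Markov. We prove this under the following assumption.
\begin{description}
\item[(A4)] $|\phi_F(t)|\le C\jb t^{-\gamma}$. For some integer $r\ge\gamma\vee1$, outside a compact set, $F$ has a $C^r$ density $f$ with $|f^{(r)}|\le Cf$.
\end{description}
The Laplace law ($\gamma=2$), the uniform law ($\gamma=1$) and the Gamma law with any shape $\gamma>0$ satisfy (A4) and belong to $\cN(\gamma,B)$ for some $B$.

\begin{thm}\label{lower}
Let $s>1$ and let $R$ be large enough. There is a compact $\cK\subset\Theta_s$, whose elements satisfy (A3) and have $m=1$, such that for every known $F$ satisfying (A4) and all large $n$,
\[
\inf_{\widehat p}\sup\E\|\widehat p-p\|_2^2\ge cn^{-\frac{2s}{2s+2\gamma+1}},\qquad
\inf_{\widehat q}\sup\E\|\widehat q-q\|_2^2\ge cn^{-\frac{2s}{2s+4\gamma+2}}.
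\]
The suprema are over the Markov chains that satisfy (A1) and have their parameter in $\cK$. The second bound also holds for the transition density.
\end{thm}

The proof is in Appendix \ref{appD}.

\appendix

\section{Proofs for Section \ref{sec:poly}}\label{appA}

\noindent\textit{Proof of Theorem \ref{poly}.}
By (A1) and the covariance inequality for bounded mixing variables, $\E\,d_w^2(P_n,P_{\mu,F})\le C/n$. So with probability at least $1-Cn^{-1/2}$, the true pair meets the constraint that defines the estimator. On this event $(\widehat\mu,\widehat F)\in\cM_k$ and $d_w(P_{\widehat\mu,\widehat F},P_{\mu,F})\le2n^{-1/4}$. It remains to prove, for two elements of $\cM_k$, that
\[
W_1(\mu,\tilde\mu)+d_w(F,\tilde F)\le C\varepsilon^c,\qquad\text{where }\varepsilon=d_w(P_{\mu,F},P_{\tilde\mu,\tilde F}).
\]

Let $\eta=1/(4k)$. Summing \eqref{noise} over unit intervals gives $\int|\phi_F|^{-2\eta}dw\le C$. If $|f|\le2$, the Cauchy--Schwarz and Jensen inequalities then yield
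\begin{equation}\label{cancel}
\|f\|_w^2\le4\int|f\phi_F|^\eta|\phi_F|^{-\eta}dw\le C\|f\phi_F\|_w^\eta .
\end{equation}
The same holds in two variables, with $\phi_F\otimes\phi_F$.

Let $(X_0,X_1,X_2)$ have both consecutive pairs distributed as $\mu$, and add independent noises to get $Y_0,Y_2$. Take $X=X_1$ and $V=2^{-1/2}(e^{iu\cdot Y_2},e^{iu\cdot Y_0})_{u}\in L^2(w;\C^2)$. Then
\[
G(z)=\big(\Phi_\mu(z,0),\ 2^{-1/2}\Phi_\mu(z,\cdot)\phi_F,\ 2^{-1/2}\Phi_\mu(\cdot,z)\phi_F\big).
\]
Apply \eqref{cancel} to $e^{-H(z)}\Phi_\mu(z,\cdot)$ and $e^{-H(z)}\Phi_\mu(\cdot,z)$. With (A2), this proves \eqref{coprime} with constants depending only on $k$. The same is true of $\tilde G$.

As $w$ has an atom at $0$, the function $D=\phi_FG-\phi_{\tilde F}\tilde G$ satisfies $\int\|D\|dw\le C\varepsilon$. The mean of $\delta(\omega)$ over the sphere is thus at most $C\varepsilon$. Since $G-\tilde G$ is bounded on $\R^d$, Theorem \ref{stab} gives $\|(G-\tilde G)(t\omega)\|\le C\jb t^{1/2}\delta(\omega)^{\beta/4}$. Hence $\int\|G-\tilde G\|dw\le C\varepsilon^{\beta/4}$.

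Now $(\phi_F-\phi_{\tilde F})G=D+\phi_{\tilde F}(\tilde G-G)$. By \eqref{coprime}, for every $T\ge1$,
\[
d_w^2(F,\tilde F)\le CT^\alpha\varepsilon^{\beta/4}+4w(|t|>T)\le CT^\alpha\varepsilon^{\beta/4}+C/T .
\]
So $d_w(F,\tilde F)\le C\varepsilon^c$. Next, $\|(\Phi_\mu-\Phi_{\tilde\mu})\,\phi_F\otimes\phi_F\|_w\le\varepsilon+2d_w(F,\tilde F)$, and \eqref{cancel} gives $d_w(\mu,\tilde\mu)\le C\varepsilon^c$.

Finally, take a $1$-Lipschitz test function vanishing at $0$, cut it off outside the supports, and mollify it at scale $h\le1$. The continuous part of $w\otimes w$ has density at least $c\jb t^{-2d-2}$. Plancherel's formula gives $W_1(\mu,\tilde\mu)\le Ch+Ch^{-d-1}d_w(\mu,\tilde\mu)$, and we optimize over $h$. $\Box$

\medskip
\noindent\textit{Proof of Proposition \ref{generic}.}
Let $l=r+d/2$ and $a=l+1/2$. At $z=\zeta\omega$, the function $b\ft$ and its gradient are constant multiples of $\zeta^{-l}J_l(\zeta)$ and $\zeta^{-l}J_{l+1}(\zeta)\omega$. The Bessel functions $J_l$ and $J_{l+1}$ have no common nonzero root, and $b\ft(0)>0$. Their cosine and sine asymptotics therefore give
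\[
|b\ft(z)|+|\nabla b\ft(z)|\ge c\jb z^{-a}e^{|\Im z|}.
\]
For $\xi\in\R^{2d+1}$, integrate the density of $\sum_j\xi_j\nu_j$ against $e^{iz\cdot x}$. The result is $b(y)$ times a polynomial in $y$, whose terms of degree at least two are $\sum_j\xi_j|y|^{2j}(b\ft(z)-iy\cdot\nabla b\ft(z))$. By equivalence of norms in finite dimension,
\begin{equation}\label{probe}
\Big\|\sum_j\xi_j\Phi_{\nu_j}(z,\cdot)\Big\|_w\ge c|\xi|\jb z^{-a}e^{|\Im z|}.
\end{equation}

For $\xi\in(0,1)^{2d+1}$, let $N_\xi(z)=e^{-|\Im z|}\|\Phi_{\mu_0}(z,\cdot)+\sum_j\xi_j\Phi_{\nu_j}(z,\cdot)\|_w$. This function is Lipschitz in $z$, uniformly in $\xi$. The set $Z_L=\{\zeta\omega:|\zeta|\le L\}$ has an $\varepsilon$-net with at most $C(L/\varepsilon)^{2d}$ points. At each of them, \eqref{probe} shows that $\{\xi:N_\xi(z)\le C\varepsilon\}$ has diameter at most $C\varepsilon L^a$. So $\{\xi:\min_{Z_L}N_\xi\le\varepsilon\}$ has volume at most $C\varepsilon L^A$, with $A=2d+a(2d+1)$. Take $L=2^j$ and $\varepsilon=L^{-A-1}$. By the Borel--Cantelli lemma, almost every $\xi$ has $\min_{Z_{2^j}}N_\xi>2^{-j(A+1)}$ for all large $j$. This implies (A2). $\Box$

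\medskip
\noindent\textit{Proof of Theorem \ref{nopoly}.}
We work on $[0,1]$. All our signals have the same mean, so one translation centres them. Fix nonzero $a,\chi\in C_c^\infty(0,1)$ with $\int a=0$ and $|a|\le1/4$. Let $p(x)=1+c_0(x-1/2)$, with $0<c_0<1/2$. The transforms of $1$ and $x-1/2$ have no common zero. Excluding countably many $c_0$, we may thus assume that $p\ft$ and $a\ft$ have no common zero. For large integers $N$, put
\[
p_N=p+\delta_NN^{-2}\big(\chi(x)\sin Nx\big)'',\qquad N^{-s-1}\le\delta_N\le2N^{-s-1}.
\]
Choose $\delta_N$ outside a countable set so that $p_N\ft$ and $a\ft$ have no common zero. Then $p_N\to p$ in $H^s$, and $W_1(p_N,p)\ge cN^{-s-2}$. For real $t\neq0$, integration by parts gives $|tp\ft(t)|\ge c_0(1-|\sin(t/2)/(t/2)|)$. Hence $\jb t|p\ft(t)|\ge c$. As $p_N\to p$ in $H^1$, the laws $p$ and $p_N$ lie in one class $\cN(1,B)$ for large $N$.

Let $(\sigma_i)$ be the stationary symmetric Markov chain on $\{-1,1\}$ with $\E\sigma_1\sigma_2=1/2$. For $\pi\in\{p,p_N\}$, let the $X_i$ be independent given $(\sigma_i)$, with densities $\pi+\sigma_ia$. The pair density is $\pi\otimes\pi+a\otimes a/2$, so \eqref{H1} holds. These signals form a family $\mathcal S$ with the required properties.

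Compare the signal built on $p$, with noise $p_N$, and the signal built on $p_N$, with noise $p$. Given $(\sigma_i)$, the observations are independent, with respective densities
\[
p*p_N+\sigma_i\,a*p_N\qquad\text{and}\qquad p*p_N+\sigma_i\,a*p .
\]
The total variation distance between the two samples is at most $(n+1)\|a*(p_N-p)\|_1$. By repeated integration by parts, this is $O(nN^{-r})$ for every $r$. It tends to zero if $N=\lceil n^\eta\rceil$, for any $\eta>0$. Le Cam's two-point bound shows that the minimax risk is at least $cn^{-\eta(s+2)}$, and $\eta$ is arbitrary. $\Box$

\section{A Lipschitz stability estimate}\label{appB}

Fix $s$, $\cK$ and $\nu$ as in Theorem \ref{oracle}, and put $J=[-\nu,\nu]$. For $\theta\in\cK$ and $\tilde\theta\in\Theta_s$, let
\[
\Delta(t_1,t_2)=\jb{t_1}\jb{t_2}\big[\Phi_\theta(t_1,t_2)\phi_{\tilde\theta}(t_1)\phi_{\tilde\theta}(t_2)-\Phi_{\tilde\theta}(t_1,t_2)\phi_\theta(t_1)\phi_\theta(t_2)\big].
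\]
Set $\tau=\tilde m-m$ and $\varpi_T(\tau)=\min(|\tau|T^{1/2},|\tau|^{1/2})$.

\begin{prop}\label{lip}
There is $C$ such that, for all $\theta\in\cK$, $\tilde\theta\in\Theta_s$, $T\ge1$ and all thick $E\subset[-T,T]$,
\begin{align}
\|p-\tilde p\|_2+\varpi_T(\tau)&\le C(D_1+T^{-s}),\label{lip1}\\
\|q-\tilde q\|_2&\le C(D_1+D_2+T^{-s}),\label{lip2}
\end{align}
where $D_1=\|\Delta\|_{L^2(E\times J)}+\|\Delta\|_{L^2(J\times E)}$ and $D_2=\|\Delta\|_{L^2(E\times E)}$.
\end{prop}

We first collect some facts about functions $f$ on $[0,1]$ with values in a Hilbert space. For $f\in H^1$,
\begin{equation}\label{parts}
-izf\ft(z)=f(0)-f(1)e^{iz}+(f')\ft(z).
\end{equation}
Since $H^1$ is dense in $L^1$, it follows that, uniformly over $f$ in a compact subset of $L^1$,
\begin{equation}\label{RL}
\|f\ft(z)\|=o(1+|e^{iz}|)\qquad\text{as $|z|\to\infty$ in $\C$.}
\end{equation}
By \eqref{parts} and Plancherel's formula, uniformly over $\theta\in\Theta_{s_0}$ and real $t,u$,
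\begin{equation}\label{decay}
|\Phi_\theta(t,u)|+\|\Phi_\theta(t,\cdot)\|_{L^2(\R)}\le C\jb t^{-1},
\end{equation}
and likewise with the two variables exchanged.

Now let $f$ range over a bounded subset of $H^s$, and let $m,\tilde m\in[1/R,R]$. For every $\varepsilon>0$ and $T\ge1$,
\begin{equation}\label{tail}
\|f\ft(m\,\cdot)\|_{L^2(|t|>T/2)}\le\varepsilon\|f\|_2+C_\varepsilon T^{-s}.
\end{equation}
Indeed, \eqref{parts} bounds the left side by $C(T^{-1/2}\|f\|_\infty+T^{-1}\|f\|_{H^1})$. One concludes with $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$, the interpolation bound $\|f\|_{H^1}\le C\|f\|_2^{1-1/s}$ and Young's inequality. Applying \eqref{parts} to $xf(x)$ gives
\begin{equation}\label{deriv}
\partial_u\big[f\ft(ut)\big]=u^{-1}\big[f(1)e^{iut}-((xf)')\ft(ut)\big].
\end{equation}
So $\|f\ft(\tilde mt)-f\ft(mt)\|\le C\min(|\tau|,1/|t|)$, and
\begin{equation}\label{dilate}
\|f\ft(\tilde m\,\cdot)-f\ft(m\,\cdot)\|_{L^2[-T,T]}\le C\varpi_T(\tau).
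\end{equation}

We shall also use the Logvinenko--Sereda theorem \citep[see][]{Kov}. If $A\subset\R^l$ has measure at least $a>0$ in every unit cube, and $f\in L^2$ is supported in $[-L,L]^l$, then
\begin{equation}\label{LS}
\|f\ft\|_{L^2(\R^l)}\le C(a,L,l)\,\|f\ft\|_{L^2(A)}.
\end{equation}
Summing over coordinates extends this to Hilbert-valued $f$.

Let $\HH=L^2(J;\C^2)$. Since $m\nu\le1$, we have $|\phi_\theta|\ge1/2$ on $J$. Define $g:[0,1]\to\HH$ by
\[
g(x)(u)=\frac1{\phi_\theta(u)}\int_0^1\big(q(x,y),q(y,x)\big)e^{imuy}\,dy .
\]
Thus $g(x)$ is the image of $Q(x)$ under a bounded injective linear map. By (A3), $g\ft$ has no zero in $\C$, and $g(0)$ and $g(1)$ are linearly independent. On $\Theta_s$, the map $\theta\mapsto g$ is bounded into $H^s$ and Lipschitz into $H^1$. Define $\tilde g$ in the same way from $\tilde\theta$, and let
\[
W(t)=g\ft(mt)\,\tilde p\ft(\tilde mt)-\tilde g\ft(\tilde mt)\,p\ft(mt).
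\]
Then $(\Delta(t,u),\Delta(u,t))=\jb t\jb u\phi_\theta(u)\phi_{\tilde\theta}(u)W(t)(u)$, so that
\begin{equation}\label{WD}
\|\jb tW\|_{L^2(E)}\le4D_1 .
\end{equation}

\begin{lemma}\label{linear}
There is $c>0$ such that, for all $\theta\in\cK$, all $h\in L^2[0,1]$ with $\int h=0$ and all $k\in L^2([0,1];\HH)$,
\[
\|t(g\ft h\ft-p\ft k\ft)\|_{L^2(\R)}\ge c(\|h\|_2+\|k\|_2).
\]
\end{lemma}

\noindent\textit{Proof.}
Let $A(h,k)$ be the function with Fourier transform $-it(g\ft h\ft-p\ft k\ft)$. By \eqref{parts}, $A$ is a bounded operator that depends continuously on $\theta$ in operator norm. As $\cK$ is compact, it suffices to treat one $\theta$.

Put $g_0=g-p\,g(0)/p(0)$ and $l=k-h\,g(0)/p(0)$. Then $g_0(0)=0$, $g_0(1)\ne0$ and $g\ft h\ft-p\ft k\ft=g_0\ft h\ft-p\ft l\ft$. Hence
\[
A(h,k)=-g_0(1)h(\cdot-1)+g_0'*h-p(0)l+p(1)l(\cdot-1)-p'*l .
\]
On $(0,1)$ this is a Volterra equation of the second kind for $l$, so $\|l\|_2\le C(\|A(h,k)\|_2+\|g_0'*h\|_2)$. On $(1,2)$ it expresses $h$ in terms of the other quantities. Together these give
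\begin{equation}\label{fred}
\|h\|_2+\|k\|_2\le C\big(\|A(h,k)\|_2+\|g_0'*h\|_2\big).
\end{equation}
The map $h\mapsto g_0'*h$ is Hilbert--Schmidt, hence compact. If the lemma failed, there would be unit vectors with $A(h_j,k_j)\to0$. By \eqref{fred}, a subsequence would converge to a nonzero element of the kernel of $A$.

So suppose that $g\ft h\ft=p\ft k\ft$, an identity of entire functions. The meromorphic function $\rho=h\ft/p\ft$ satisfies $\rho g\ft=k\ft$. It is entire, because $g\ft$ has no zero. By \eqref{parts}, \eqref{RL} and the independence of $g(0)$ and $g(1)$, we have $\|zg\ft(z)\|\ge c(1+|e^{iz}|)$ for large $|z|$. Applying \eqref{RL} to $k$ gives $\rho(z)=o(|z|)$. So $\rho$ is constant, equal to $\rho(0)=0$. Thus $h=0$ and $k=0$. $\Box$

\begin{lemma}\label{ident}
If $\theta\in\cK$, $\tilde\theta\in\Theta_s$ and $W\equiv0$, then $\tilde\theta=\theta$.
\end{lemma}

\noindent\textit{Proof.}
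By \eqref{parts} and \eqref{RL}, the trigonometric polynomial
\[
\big(g(0)-g(1)e^{imt}\big)\big(\tilde p(0)-\tilde p(1)e^{i\tilde mt}\big)-\big(\tilde g(0)-\tilde g(1)e^{i\tilde mt}\big)\big(p(0)-p(1)e^{imt}\big)
\]
tends to zero as $t\to+\infty$, so it is null. If $m\ne\tilde m$, its coefficients at the frequencies $0$ and $m$ give $\tilde p(0)g(0)=p(0)\tilde g(0)$ and $\tilde p(0)g(1)=p(1)\tilde g(0)$. This contradicts the independence of $g(0)$ and $g(1)$. Hence $m=\tilde m$. Lemma \ref{linear} with $h=\tilde p-p$ and $k=\tilde g-g$ gives $\tilde p=p$ and $\tilde g=g$, and therefore $\tilde q=q$. $\Box$

\medskip
\noindent\textit{Proof of Proposition \ref{lip}.}

\emph{Step 1: localization.} The left side of \eqref{lip1} is bounded, so we may assume $T\ge T_0$ for any fixed $T_0$. For any fixed $\eta>0$, we may also assume that $\tilde\theta$ is within distance $\eta$ of $\theta$, because $D_1$ is bounded below on the other pairs. To see this, suppose that $D_1\to0$ along a sequence of such pairs, and extract a subsequence along which both parameters converge. The functions $W$ converge uniformly on $[0,1]$. By \eqref{WD}, their $L^2$ norms tend to zero on subsets of $[0,1]$ of measure at least $1/2$. The limit is entire, so it must be null. This contradicts Lemma \ref{ident}.

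\emph{Step 2: the case $|\tau|T\le1$.} Put $h=\tilde p-p$, $k=\tilde g-g$ and $e=\|h\|_2+\|k\|_2$. Split $W=W_0+W_\tau$, where
\begin{align*}
W_0(t)&=(g\ft h\ft-p\ft k\ft)(mt),\\
W_\tau(t)&=\int_m^{\tilde m}\Big(g\ft(mt)\,\partial_u[\tilde p\ft(ut)]-p\ft(mt)\,\partial_u[\tilde g\ft(ut)]\Big)du .
\end{align*}
By \eqref{parts} and \eqref{deriv}, $\|tW_\tau(t)\|\le C|\tau|$ for all real $t$. Moreover, by \eqref{RL}, $t$ times the integrand equals
\[
\frac{ie^{iut}}{mu}\big[p(1)g(0)-p(0)g(1)\big]+O(\eta)+o(1)\qquad\text{as }|t|\to\infty,
\]
uniformly in the parameters. The bracket is bounded away from zero on $\cK$. For $|t|\le T$, the phase $ut$ varies by at most $1$ over the range of integration. So if $T_0$ is large and $\eta$ is small,
\[
\|tW_\tau(t)\|\ge c|\tau|\qquad\text{for }T/2\le|t|\le T.
\]
Let $U=\|tW_0\|_{L^2(|t|>T/2)}$. Integrating over $E\cap\{|t|>T/2\}$, which has measure at least $T/4$, and using \eqref{WD}, we get
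\[
|\tau|T^{1/2}\le C(D_1+U).
\]
The function $tW_0$ is the transform of an $L^2$ function supported in $[0,2R]$. Apply Lemma \ref{linear}, and then \eqref{LS} with $A=E\cup\{|t|>T\}$:
\[
e\le C\big(\|tW_0\|_{L^2(E)}+U\big)\le C\big(D_1+|\tau|T^{1/2}+U\big)\le C(D_1+U).
\]
By \eqref{parts}, $\|tW_0(t)\|\le C(|h\ft(mt)|+\|k\ft(mt)\|)$. So \eqref{tail} gives $U\le\varepsilon e+C_\varepsilon T^{-s}$. With $\varepsilon$ small, we obtain $e+|\tau|T^{1/2}\le C(D_1+T^{-s})$.

\emph{Step 3: the case $|\tau|T>1$.} Decreasing $\eta$ does not increase the last constant, so we may assume $\eta\le1/T_0$. Apply Step 2 with $T'=1/|\tau|$ and $E\cap[-T',T']$. This gives $e+|\tau|^{1/2}\le C(D_1+|\tau|^s)$. For small $\eta$, the term $C|\tau|^s$ is absorbed by the left side. This completes the proof of \eqref{lip1}.

\emph{Step 4: the joint density.} Write
\[
\frac{\Delta}{\jb{t_1}\jb{t_2}}=(\Phi_\theta-\Phi_{\tilde\theta})\,\phi_\theta\otimes\phi_\theta+\Phi_\theta\,\big[(\phi_{\tilde\theta}-\phi_\theta)\otimes\phi_{\tilde\theta}+\phi_\theta\otimes(\phi_{\tilde\theta}-\phi_\theta)\big].
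\]
By \eqref{decay}, the second term times $\jb{t_1}\jb{t_2}$ has norm at most $C\|\phi_{\tilde\theta}-\phi_\theta\|_{L^2[-T,T]}$ in $L^2([-T,T]^2)$. By \eqref{dilate} and \eqref{lip1}, this is at most $C(D_1+T^{-s})$.

There is $c_0>0$ such that $Z_\theta=\{t:\jb t|\phi_\theta(t)|<c_0\}$ has measure at most $1/4$ in every unit interval, for all $\theta\in\Theta_s$. Indeed, take any sequences $\theta_j$ and $t_j$. Along a subsequence, $\jb{t_j+t}|\phi_{\theta_j}(t_j+t)|$ converges uniformly for $t\in[0,1]$. The limit has the form $\jb{t_\infty+t}|\phi_\theta(t_\infty+t)|$ or, by \eqref{parts} and \eqref{RL}, the form $m^{-1}|p(0)-p(1)e^{i(a+mt)}|$. In both cases it has finitely many zeros, which proves the claim.

With $E'=E\setminus Z_\theta$, we deduce
\[
\|\Phi_\theta-\Phi_{\tilde\theta}\|_{L^2(E'\times E')}\le C(D_1+D_2+T^{-s}).
\]
Use \eqref{dilate} in each variable in turn, with Plancherel's formula in the other. It shows that $\Phi_\theta-\Phi_{\tilde\theta}$ is within $C\varpi_T(\tau)$ of $(q-\tilde q)\ft(m\,\cdot)$ in $L^2([-T,T]^2)$. Outside this square, \eqref{tail} in each variable bounds the norm of the latter function by $\varepsilon\|q-\tilde q\|_2+C_\varepsilon T^{-s}$. Now \eqref{LS} with $A=(E'\cup\{|t|>T\})^2$, together with \eqref{lip1} and a small $\varepsilon$, gives \eqref{lip2}. $\Box$

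\section{Proof of Theorem \ref{oracle}}\label{appC}

Let $\theta$ be the true parameter and $\Psi=\Phi_\theta\,\phi_F\otimes\phi_F$. Put $\xi=\Psi_n-\Psi$, $\xi_1=\xi(\cdot,0)$ and $\xi_2=\xi(0,\cdot)$. A \emph{window} is one of the rectangles $\Pi$ in the definition of $M_n$, and $|\Pi|$ is its area.

\begin{lemma}\label{conc}
There is $C=C(R,s_0)$ such that, with probability at least $1-C/n$, for all windows $\Pi$ and all $T\in\mathcal T_n$,
\[
\|\xi\|^2_{L^2(\Pi)}\le C|\Pi|/n,\qquad\|\xi_1\|^2_{L^2[-T,T]}+\|\xi_2\|^2_{L^2[-T,T]}\le CT/n .
\]
\end{lemma}

\noindent\textit{Proof.}
We use the following consequence of Talagrand's inequality in the form of \citet{Bou}. Let the $Z_j$ be i.i.d.\ centred Hilbert-valued variables with $\|Z_j\|\le b$, and let $\sigma^2=\sup_{\|f\|\le1}\sum_j\E|(Z_j,f)|^2$. With probability at least $1-e^{-x}$,
\begin{equation}\label{tal}
\Big\|\sum_jZ_j\Big\|\le2\E\Big\|\sum_jZ_j\Big\|+\sigma\sqrt{2x}+2bx .
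\end{equation}
Work in $L^2(\Pi,dt/|\Pi|)$. We have $n\xi=\sum_j\zeta_j$, where $\zeta_j(t)=e^{i(t_1Y_j+t_2Y_{j+1})}-\Psi(t)$ has norm at most $2$. The density of $(Y_1,Y_2)$ is at most $\|q\|_\infty/m^2\le C$. By Plancherel's formula, $\E|(\zeta_j,f)|^2\le C/|\Pi|$ when $\|f\|\le1$.

Split the indices into consecutive blocks of length $\ell=\lceil4R\log n\rceil+1$. An incomplete last block contributes at most $2\ell$. Berbee's coupling lemma \citep[see][Chapter 5]{Rio} replaces each block by a copy independent of the earlier blocks of the same parity, at a cost in probability of one mixing coefficient. So the odd blocks may be taken independent outside an event of probability at most $nRe^{-(\ell-1)/R}\le Rn^{-3}$. The same holds for the even blocks.

Let the $Z_j$ be the block sums of one parity. Then $b\le2\ell$ and $\sigma^2\le Cn\ell/|\Pi|$. By (A1), $\E\|Z_j\|^2\le C\ell$, so $\E\|\sum_jZ_j\|\le C\sqrt n$. As $|\Pi|\ge\log^2n$, inequality \eqref{tal} with $x=2\log n$ gives $\|n\xi\|\le C\sqrt n$ with probability at least $1-Cn^{-2}$. The same proof applies to $\xi_1$ and $\xi_2$. There are $O(\log n)$ windows, and a union bound concludes. $\Box$

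\medskip
Work on the event of Lemma \ref{conc}. For $\tilde\theta\in\Theta_{s_0}$, let $\Gamma(\tilde\theta)$ be $\Gamma_n(\tilde\theta)$ with $\Psi$ in place of $\Psi_n$. Then $\Gamma(\tilde\theta)=(\phi_F\otimes\phi_F)\Delta$, and
\[
\frac{\Gamma_n(\tilde\theta)-\Gamma(\tilde\theta)}{\jb{t_1}\jb{t_2}}=\xi\,\phi_{\tilde\theta}\otimes\phi_{\tilde\theta}-\Phi_{\tilde\theta}\,\big[\xi_1\otimes\Psi(0,\cdot)+\Psi(\cdot,0)\otimes\xi_2+\xi_1\otimes\xi_2\big].
\]
Consider a window with half-sides $T_1,T_2$, and put $a_j=\|\xi_j\|_{L^2[-T_j,T_j]}$. By \eqref{decay},
\[
\|\Gamma_n(\tilde\theta)-\Gamma(\tilde\theta)\|_{L^2(\Pi)}\le C\big(\|\xi\|_{L^2(\Pi)}+a_1+a_2+(T_1\wedge T_2)a_1a_2\big).
\]
Both $a_j$ are at most $C\sqrt{T/n}$, where $T=T_1\vee T_2\le\sqrt n$. The right side is therefore at most $\sqrt{\lambda_0T_1T_2/n}$ for some $\lambda_0(R,s_0)$, uniformly in $\tilde\theta$.

Since $\Gamma(\theta)=0$, we get $M_n(\theta)\le\lambda/n$. Hence $\widehat s\ge s$ and $\widehat\theta\in\Theta_s$. Also $\|\Gamma(\widehat\theta)\|^2_{L^2(\Pi)}\le4\lambda T_1T_2/n$ on every window.

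Let $1\le T\le\sqrt n/2$ and $\bar T=T\vee\log^2n$. For large $n$, the set $\mathcal T_n$ meets $[\bar T,2\bar T]$. Use the three windows at that scale, and take $\tilde\theta=\widehat\theta$ and $E=\{|t|\le T:|\phi_F(t)|\ge\kappa_F(T)\}$. As $|\phi_F|\ge1/2$ on $J\subset[-1,1]$,
\[
D_1\le\frac{C\sqrt{\bar T}}{\sqrt n\,\kappa_F(T)},\qquad D_2\le\frac{C\bar T}{\sqrt n\,\kappa_F(T)^2}.
\]
Proposition \ref{lip} gives
\begin{equation}\label{onevent}
\|\widehat p-p\|_2+\varpi_T(\widehat m-m)\le CT^{-s}+\frac{C\sqrt{\bar T}}{\sqrt n\,\kappa_F(T)},\qquad
\|\widehat q-q\|_2\le CT^{-s}+\frac{C\bar T}{\sqrt n\,\kappa_F(T)^2}.
\end{equation}
The losses are bounded, so the complementary event adds at most $C/n$ to the risks. $\Box$

\section{Proof of Theorem \ref{lower}}\label{appD}

\emph{The class.} Let $b:[0,1]\to[0,1/2]$ be smooth, nonincreasing, nonzero and null on $[1/4,1]$. Put $a(x)=b(x)-b(1-x)$, $\varepsilon=1/100$ and $q_0=1+\varepsilon\,a\otimes a$. Since $a(0)\ne a(1)$, $q_0$ satisfies (A3)(ii). Part (i) can only fail at a common zero of $a\ft$ and of the transform of the uniform density. The zeros of the latter are the points $2\pi j$ with $j\ne0$, and
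\[
a\ft(2\pi j)=\frac i{\pi j}\int_0^1(-b'(x))(1-\cos2\pi jx)\,dx\ne0 .
\]
So $q_0$ satisfies (A3). By Remark \ref{open}, we may take $\cK=\{(1,q)\in\Theta_s:\|q-q_0\|_{H^s}\le r_0\}$ with $r_0$ small.

\emph{The hypotheses.} Let $\psi=\chi^{(r)}$, with $\chi\in C_c^\infty(0,1)$ and $\|\psi\|_2=1$. For $N$ a multiple of $4$, put $\psi_j(x)=N^{1/2}\psi(Nx-j)$, and define $\chi_j$ likewise. We use chains with stationary density $p$ and transition density $p(y)(1-\varepsilon+\varepsilon K(x,y))$. There are two families, labelled by $l=1,2$ and indexed by binary vectors $\omega$:
\begin{align*}
l=1:&\quad p=1+\delta\sum_{N/4\le j<3N/4}\omega_j\psi_j,&&K=1+a\otimes a;\\
l=2:&\quad p=1,&&K=1+a\otimes a+\delta\sum_{N/4\le j<N/2\le k<3N/4}\omega_{jk}\,\psi_j\otimes\psi_k .
\end{align*}
In both cases, $K$ integrates to one against $p$ in each variable. Take $\delta=\delta_0N^{-s-l/2}$ with $\delta_0$ small. Then $\|q-q_0\|_{H^s}\le C\delta_0$, so the parameters lie in $\cK$. Moreover $p$ and $K$ take values in $[1/2,2]$. The chains regenerate with probability $1-\varepsilon$ at each step, so (A1) holds.

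\emph{The effect of the noise.} Let $u(y)=F([y-1,y])$. For $h$ defined on $[0,1]^\ell$, put
\[
\|h\|_F^2=\int\frac{(h*F^{\otimes\ell})^2}{u^{\otimes\ell}}.
\]
This seminorm is multiplicative on tensor products, and $\|h\|_F\le\|h\|_\infty$. We claim that $\|\psi_j\|_F\le CN^{-\gamma}$. Let $[-A,A]$ contain the compact set of (A4).

If $|y|\le A+1$ and $\psi_j*F(y)\ne0$, then $[y-1,y]$ contains an interval of radius $1/4$ centred in the support of $F$. By compactness, $u(y)\ge c$. By Plancherel's formula and $r\ge\gamma$, this region contributes at most $C\|\psi_j*F\|_2^2\le CN^{-2\gamma}$. If $|y|>A+1$, integration by parts and the Cauchy--Schwarz inequality give
\[
(\psi_j*F)^2(y)\le CN^{-2r}(|\chi_j|*F)^2(y)\le CN^{-2r}(\chi_j^2*F)(y)\,u(y).
\]
This region contributes at most $CN^{-2r}$, and the claim follows.

\emph{The divergence between neighbours.} Reveal the regeneration times. Their law does not depend on $\omega$, and revealing them can only increase Kullback--Leibler divergences. They cut the sample into independent blocks. The expected number of blocks of length $\ell$ is at most $(n+1)\varepsilon^{\ell-1}$. On such a block, the signal has density
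\[
\pi_\omega(x)=\prod_{i\le\ell}p(x_i)\prod_{i<\ell}K(x_i,x_{i+1})\ge4^{-\ell}.
\]
Let $\omega$ and $\omega'$ differ in one coordinate. By telescoping, $\pi_\omega-\pi_{\omega'}$ is a sum of at most $\ell$ terms. Each term is $\pm\delta\psi_j(x_i)$ if $l=1$, or $\pm\delta\psi_j(x_i)\psi_k(x_{i+1})$ if $l=2$, times the remaining factors. Our choice of supports makes the adjacent factors $K$ equal to one wherever the term is nonzero. The remaining product therefore depends only on the other coordinates, and it is at most $4^\ell$. So the $\chi^2$ divergence between the two laws of the observed block is at most
\[
4^\ell\|\pi_\omega-\pi_{\omega'}\|_F^2\le C\ell^2\,64^\ell\,\delta^2N^{-2\gamma l}.
\]
Since $64\varepsilon<1$, the Kullback--Leibler divergence between the two samples is at most $C\delta_0^2\,nN^{-2s-l-2\gamma l}$. It is bounded when $N$ is of order $n^{1/(2s+l+2\gamma l)}$.

Assouad's lemma \citep[Theorem 2.12]{Tsy} now shows that, in the worst case, any estimator of $\omega$ errs on average on a fixed fraction of the coordinates. There are of order $N^l$ coordinates, and the perturbations are orthogonal. The squared $L^2$ risk is thus at least $c\delta^2N^l=c\delta_0^2N^{-2s}$. The case $l=1$ gives the bound for $p$. The case $l=2$ gives the bound for $q$, which is then also the transition density. $\Box$

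\begin{thebibliography}{99}

\bibitem[Berenstein and Patrick(1990)]{BP} Berenstein, C.~A. and Patrick, E.~V. (1990). Exact deconvolution for multiple convolution operators: an overview, plus performance characterizations for imaging sensors. \emph{Proc. IEEE} 78, 723--734.

\bibitem[Bousquet(2002)]{Bou} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 495--500.

\bibitem[Capitao-Miniconi et~al.(2023)]{CGL23} Capitao-Miniconi, J., Gassiat, E. and Leh\'ericy, L. (2023). Support and distribution inference from noisy data. arXiv:2304.09452.

\bibitem[Capitao-Miniconi et~al.(2024)]{CGL24} Capitao-Miniconi, J., Gassiat, E. and Leh\'ericy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

\bibitem[Carroll and Hall(1988)]{CH} Carroll, R.~J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} 83, 1184--1186.

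\bibitem[Cl\'emen\c{c}on(2003)]{Cle} Cl\'emen\c{c}on, S. (2003). Nonparametric estimation for some specific classes of hidden Markov models. Preprint.

\bibitem[Comte and Kappus(2015)]{CK} Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. \emph{J. Multivariate Anal.} 140, 31--46.

\bibitem[Delaigle et~al.(2008)]{DHM} Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. \emph{Ann. Statist.} 36, 665--685.

\bibitem[Donoho(1988)]{Don} Donoho, D.~L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.} 16, 1390--1420.

\bibitem[Fan(1991)]{Fan} Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} 19, 1257--1272.

\bibitem[Gassiat et~al.(2020)]{GLL20} Gassiat, E., Le Corff, S. and Leh\'ericy, L. (2020). Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space. \emph{J. Mach. Learn. Res.} 21, 1--40.

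\bibitem[Gassiat et~al.(2022)]{GLL22} Gassiat, E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50, 303--323. Erratum (2025), hal-04928354.

\bibitem[Gassiat and Rousseau(2013)]{GR} Gassiat, E. and Rousseau, J. (2013). Non parametric finite translation mixtures with dependent regime. arXiv preprint. Published as: Nonparametric finite translation hidden Markov models and extensions, \emph{Bernoulli} 22 (2016), 193--212.

\bibitem[H\"ormander(1967)]{Hor} H\"ormander, L. (1967). Generators for some rings of analytic functions. \emph{Bull. Amer. Math. Soc.} 73, 943--949.

\bibitem[Hunt et~al.(1992)]{HSY} Hunt, B.~R., Sauer, T. and Yorke, J.~A. (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27, 217--238.

\bibitem[Johannes(2009)]{Joh} Johannes, J. (2009). Deconvolution with unknown error distribution. \emph{Ann. Statist.} 37, 2301--2323.

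\bibitem[Kovrijkine(2001)]{Kov} Kovrijkine, O. (2001). Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129, 3037--3047.

\bibitem[Lacour(2008a)]{La1} Lacour, C. (2008a). Adaptive estimation of the transition density of a particular hidden Markov chain. \emph{J. Multivariate Anal.} 99, 787--814.

\bibitem[Lacour(2008b)]{La2} Lacour, C. (2008b). Least squares type estimation of the transition density of a particular hidden Markov chain. \emph{Electron. J. Stat.} 2, 1--39.

\bibitem[Li and Vuong(1998)]{LV} Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.} 65, 139--165.

\bibitem[Rio(2017)]{Rio} Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.

\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

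\bibitem[Xu et~al.(1995)]{XLTK} Xu, G., Liu, H., Tong, L. and Kailath, T. (1995). A least-squares approach to blind channel identification. \emph{IEEE Trans. Signal Process.} 43, 2982--2993.

\end{thebibliography}

\end{document}
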